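\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Sha}{\mathrm{Sha}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Tam}{\mathrm{Tam}}
\newcommand{\Fitt}{\mathrm{Fitt}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}
\title[Finite submodules of dual fine Selmer groups]{On finite submodules of dual fine Selmer groups of elliptic curves with supersingular reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
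\subjclass[2020]{11R23 (Primary); 11G05, 11G50 (Secondary)}
\keywords{Iwasawa theory, fine Selmer groups, universal norms, supersingular primes}

\begin{abstract}
Kim and Kurihara proved the ``strong main conjecture'' on Fitting ideals of Selmer groups under several hypotheses. The essential one is that the dual fine Selmer group over the cyclotomic $\Z_p$-extension has no nonzero finite submodule. We show that, for every odd prime $p$, this hypothesis fails for infinitely many elliptic curves over $\Q$ with supersingular reduction at $p$, and that the finite submodule can be arbitrarily large. The key step is a lower bound in terms of the coordinates of one rational point, which does not involve the order of the Tate--Shafarevich group. The argument also applies at ordinary primes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Overview}
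Let $E$ be an elliptic curve over $\Q$ with good reduction at an odd prime $p$. Throughout the paper we assume $a_p(E)\not\equiv 1 \pmod p$. Our aim is to study the finite submodules of the dual $Y$ of the fine Selmer group of $E$ over the cyclotomic $\Z_p$-extension of $\Q$.

A main conjecture determines a characteristic ideal, which does not see finite submodules. Fitting ideals do see them, so they matter as soon as one descends to finite layers. They are absent from the dual Selmer group at an ordinary prime by a theorem of Greenberg \cite[Proposition 4.14]{Gre}, and from the dual $\pm$-Selmer groups by a theorem of B.~D.~Kim \cite{BDK}. In their work on the strong main conjecture of \cite{Kur}, Kim and Kurihara assume that they are also absent from $Y$, and they single this out as the essential hypothesis of their result \cite[Theorem 1.20 and Example 1.21]{KK}.

We prove that there is no analogue for $Y$ of the theorems of Greenberg and B.~D.~Kim at any odd prime, even up to a bounded error. Wuthrich \cite{Wut} studied the Euler characteristic of $Y$ by means of a $p$-adic height, and his computations already indicate that $Y$ can be finite and nonzero. As far as we know, no infinite family was known, nor an example for each $p$. The difficulty is that, for general $p$, there is no way to control the order of $\Sha(E/\Q)[p^\infty]$ in an explicit family. We get around it with a criterion that needs only the finiteness of this group.

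The main open problems about $Y$ are Greenberg's conjecture on its characteristic ideal (Conjecture \ref{conj:greenberg}) and the vanishing of its $\mu$-invariant at every prime. We have not been able to settle either of them, and the results below are more modest. They decide the status of the hypothesis of Kim and Kurihara.

The methods have clear antecedents. The relation between heights, universal norms and extensions by $\mathbb{G}_m$ goes back to Schneider \cite{Sch} and Mazur--Tate \cite{MT}, and its form for fine Selmer groups to Perrin-Riou \cite{PR} and Wuthrich \cite{Wut}. The description of heights by cup products is developed in \cite[Chapter 11]{Nek}. To obtain curves of rank one we combine a $2$-descent with prime values of linear forms, as Zywina \cite{Zyw} and Koymans--Pagano \cite{KoP} do.

The rest of this section contains the precise statements. In \S\ref{sec:tools}, we review the Iwasawa cohomology that we need. In \S\ref{sec:cup}, we bound the order of a cup product from below. In \S\ref{sec:criterion}, we deduce the criterion. In \S\ref{sec:family}, we construct the curves. In Appendix \ref{sec:primes}, we find the primes used in the construction.

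\subsection{Conjectures and hypotheses}
\subsubsection{Notation}
Let $\Q_\infty$ be the cyclotomic $\Z_p$-extension of $\Q$, with layers $\Q_n$ and Galois group $\Gamma$. Fix a topological generator $\gamma$ of $\Gamma$, and put $\Lambda=\Z_p[[\Gamma]]$ and $X=\gamma-1$. Let $\Sigma$ consist of $p$, $\infty$ and the primes of bad reduction, and let $G_\Sigma=\mathrm{Gal}(\Q_\Sigma/\Q)$ be the Galois group of the maximal extension unramified outside $\Sigma$. The \textbf{fine Selmer group} over $\Q_n$ is
$$\Sel_0(\Q_n,E[p^\infty])=\ker\Big(\HH^1(\Q_\Sigma/\Q_n,E[p^\infty])\to\prod_{v\mid \Sigma}\HH^1(\Q_{n,v},E[p^\infty])\Big).$$
We write $Y$ for the Pontryagin dual of $\varinjlim_n\Sel_0(\Q_n,E[p^\infty])$. It is a finitely generated torsion $\Lambda$-module \cite{Kat}. We write $\Tam(E)$ for the product of the Tamagawa numbers and $\overline\rho$ for the Galois representation on $E[p]$.

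\subsubsection{The characteristic ideal}
Put $\Phi_0=X$ and $e_0=\mathrm{rk}\,E(\Q)$. For $n\ge1$, let $\Phi_n$ be the $p^n$-th cyclotomic polynomial in $1+X$, and put $e_n=(\mathrm{rk}\,E(\Q_n)-\mathrm{rk}\,E(\Q_{n-1}))/\deg\Phi_n$.

\begin{conj}[Greenberg; {\cite[Problem 0.7]{KP}}]\label{conj:greenberg}
The ideal $\mathrm{char}_\Lambda(Y)$ is generated by $\prod_{e_n\ge1}\Phi_n^{e_n-1}$.
\end{conj}

The product always divides a generator of $\mathrm{char}_\Lambda(Y)$, so the conjecture holds when $Y$ is finite. It implies $\mu(Y)=0$, which is Conjecture A of Coates and Sujatha \cite{CS}. Geng and Zhai \cite{GZ} recently proved Conjecture A for each $E$ at all but finitely many $p$.

\subsubsection{The finite part}
The hypothesis of \cite[Theorem 1.20]{KK} that concerns us is
\begin{enumerate}
\item[(fineNF)] $Y$ has no nonzero finite $\Lambda$-submodule.
\end{enumerate}

\subsection{Main theorems}

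\begin{thm}[Main Theorem I]\label{thm:I}
Let $p$ be an odd prime and $w\ge1$. Let $\alpha$ be an even integer with $\alpha^2<4p$ and $\alpha\not\equiv1\pmod p$, for example $\alpha=0$. There are infinitely many non-CM elliptic curves $E/\Q$, with distinct $j$-invariants, such that
\begin{enumerate}
\item $E$ has good reduction at $p$ and $a_p(E)=\alpha$,
\item $E(\Q)$ has rank one and $\Sha(E/\Q)$ is finite, and
\item $Y$ has a submodule isomorphic to $\Lambda/(p^w,X)\simeq\Z/p^w\Z$.
\end{enumerate}
For these curves, $\overline\rho$ is surjective if $\alpha=0$, and $p\nmid\Tam(E)$ if $p\ge5$.
\end{thm}

The proof is in \S\ref{sec:family}. It uses one recent preprint, the Selmer converse of \cite{OAI} (Theorem \ref{thm:converse} below), and only to pass from the finiteness of $\Sha(E/\Q)[2^\infty]$ to that of $\Sha(E/\Q)$.

\begin{cor}\label{cor:I}
Let $p$ be an odd prime.
\begin{enumerate}
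\item The curves of Theorem \ref{thm:I} satisfy $\Fitt_\Lambda(Y)\subseteq(p^w,X)\cdot\mathrm{char}_\Lambda(Y)$.
\item Let $K$ be a number field. As $E/\Q$ varies with $a_p(E)=0$, the maximal finite submodule of the dual fine Selmer group of $E$ over $K\Q_\infty$ has unbounded exponent.
\end{enumerate}
\end{cor}

We now state the criterion. Fix a global minimal Weierstrass equation for $E$. Let $E_0(\Q)$ be the group of rational points with nonsingular reduction at every prime. Write a nonzero point $Q$ as $(a/d^2,b/d^3)$, with $a,b,d\in\Z$, $d>0$ and $\gcd(ab,d)=1$. If $p\mid d$, we put
$$w(Q)=\ord_p(d)-1,\qquad h(Q)=\ord_p(a^{p-1}-1)-1 .$$

\begin{thm}[Main Theorem II]\label{thm:II}
Assume that $E(\Q)$ has rank one and that $\Sha(E/\Q)[p^\infty]$ is finite. Let $Q\in E_0(\Q)$ satisfy $p\mid d$ and $h(Q)<w(Q)$.
\begin{enumerate}
\item The group $Y^\Gamma$ is finite and has an element of order $p^{w(Q)-h(Q)}$. In particular, \textup{(fineNF)} fails.
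\item If moreover $h(Q)=0$, $\Sha(E/\Q)[p]=0$ and $p\nmid\Tam(E)$, then $Y\simeq\Lambda/(p^{w(Q)},X)$.
\end{enumerate}
\end{thm}

The proof is in \S\ref{sec:criterion}.

\begin{rem}$ $
\begin{enumerate}
\item At ordinary primes, Theorem \ref{thm:II}(2) also follows from the known leading term formula for the characteristic series of the Selmer group. The part that we need is (1).
\item In the situation of Theorem \ref{thm:II}(2), Conjecture \ref{conj:greenberg} holds and the whole fine Selmer group comes from $E(\Q)\otimes\Q_p/\Z_p$. It is therefore ``all Mordell--Weil'' in the sense of \cite[Example 1.21]{KK}, although (fineNF) fails. We do not know whether the curves of Theorem \ref{thm:I} can be chosen with $\Sha(E/\Q)[p]=0$.
\item In \cite{KK}, (fineNF) is only a sufficient condition. Theorem \ref{thm:I} does not contradict the strong main conjecture.
\end{enumerate}
\end{rem}

\section{Tools from Iwasawa cohomology}\label{sec:tools}
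\subsection{Universal norms}
Let $T$ be the $p$-adic Tate module of $E$. Put $\mathbb{T}=T\otimes_{\Z_p}\Lambda$, where $G_\Sigma$ acts on $\Lambda$ by the inverse of the tautological character, and put
$$\mathbb{H}^i=\HH^i(G_\Sigma,\mathbb{T}),\qquad \mathbb{H}^i_\ell=\HH^i(\Q_\ell,\mathbb{T}).$$
These are the usual Iwasawa cohomology groups, and they are finitely generated over $\Lambda$. Poitou--Tate duality gives
\begin{align}
Y&\simeq\ker\Big(\mathbb{H}^2\to\bigoplus_{\ell\in\Sigma}\mathbb{H}^2_\ell\Big),\label{eq:PT}\\
\Sel_0(\Q,E[p^\infty])^\vee&\simeq\ker\Big(\HH^2(G_\Sigma,T)\to\bigoplus_{\ell\in\Sigma}\HH^2(\Q_\ell,T)\Big).\label{eq:PT0}
\end{align}
The real place plays no role since $p$ is odd.

Multiplication by $X$ gives an exact sequence $0\to\mathbb{T}\to\mathbb{T}\to T\to0$, and hence an exact sequence
\begin{equation}\label{eq:descent}
\mathbb{H}^1\longrightarrow\HH^1(G_\Sigma,T)\xrightarrow{\ \delta\ }\mathbb{H}^2\xrightarrow{\ X\ }\mathbb{H}^2\xrightarrow{\ \pi\ }\HH^2(G_\Sigma,T).
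\end{equation}
Thus $\delta(\xi)$ is the obstruction to $\xi$ being a universal norm. Let $\chi\in\HH^1(G_\Sigma,\Z_p)$ be the homomorphism that factors through $\Gamma$ and sends $\gamma$ to $1$. The map $\pi\circ\delta$ is the connecting map of $0\to T\to\mathbb{T}/X^2\mathbb{T}\to T\to0$, so
\begin{equation}\label{eq:bockstein}
\pi(\delta(\xi))=\pm\,\xi\cup\chi .
\end{equation}

\begin{lem}\label{lem:local-norms}
If $\xi\in\HH^1(G_\Sigma,T)$ is unramified at every prime $\ell\ne p$, then $\delta(\xi)\in Y^\Gamma$.
\end{lem}
\begin{proof}
By (\ref{eq:descent}), $X$ kills $\delta(\xi)$. By (\ref{eq:PT}), it remains to show that $\delta(\xi)$ is locally trivial.

Let $\ell\neq p$, with inertia group $I$. The localization of $\xi$ comes from $\HH^1(\F_\ell,T^I)$. As $I$ acts trivially on $\Lambda$, its image under the local connecting map comes from $\HH^2(\F_\ell,T^I\otimes\Lambda)=0$.

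Since $p$ is odd and $a_p(E)\not\equiv1\pmod p$, we have $E(\Q_p)[p]=0$. Local duality gives $\HH^2(\Q_p,T)=0$. Hence $\mathbb{H}^2_p/X\mathbb{H}^2_p=0$, and $\mathbb{H}^2_p=0$ by Nakayama's lemma.
\end{proof}

\begin{lem}\label{lem:finite}
If $E(\Q)$ has rank one and $\Sha(E/\Q)[p^\infty]$ is finite, then $Y^\Gamma$ is finite.
\end{lem}
\begin{proof}
The map $E(\Q)\otimes\Q_p/\Z_p\to E(\Q_p)\otimes\Q_p/\Z_p$ has finite kernel, so $\Sel_0(\Q,E[p^\infty])$ is finite. The groups $\HH^2(\Q_\ell,T)\simeq E(\Q_\ell)[p^\infty]^\vee$ are finite, so $\HH^2(G_\Sigma,T)$ is finite by (\ref{eq:PT0}). By (\ref{eq:descent}), $\mathbb{H}^2/X\mathbb{H}^2$ is finite. A finitely generated $\Lambda$-module with finite coinvariants has finite invariants, and $Y\subseteq\mathbb{H}^2$.
\end{proof}

\subsection{The control theorem}
\begin{lem}\label{lem:control}
If $p\nmid\Tam(E)$, then $Y_\Gamma\simeq\Sel_0(\Q,E[p^\infty])^\vee$.
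\end{lem}
\begin{proof}
This is standard; compare \cite[Lemma 4.2 and Remark 4.4]{Kur}. Since $E(\Q_p)[p]=0$, restriction identifies $\HH^1(G_\Sigma,E[p^\infty])$ with $\HH^1(\Q_\Sigma/\Q_\infty,E[p^\infty])^\Gamma$, and the local restriction map at $p$ is injective. At $\ell\ne p$, the order of the kernel of the local restriction map is the $p$-part of the Tamagawa number \cite[\S3]{Gre}. The claim follows.
\end{proof}

\section{The order of a cup product}\label{sec:cup}
In this section, $Q=(a/d^2,b/d^3)\in E_0(\Q)$ satisfies $p\mid d$ and $h(Q)<w(Q)$. We abbreviate $w=w(Q)$ and $h=h(Q)$. We write $\kappa$ for Kummer maps.

\begin{prop}\label{prop:cup}
If $p^m\,\kappa(Q)\cup\chi=0$ in $\HH^2(G_\Sigma,T)$, then $m\ge w-h$.
\end{prop}

\subsection{The extension attached to $Q$}
Let $\mathcal{E}$ be the smooth locus of the minimal Weierstrass model over $\Z$. It is a group scheme with connected fibres, and $Q\in\mathcal{E}(\Z)$. Let $O$ be its zero section and $\omega$ the invariant differential of the equation. Put $\mathcal{L}=\mathcal{O}_{\mathcal{E}}((Q)-(O))$.

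The conormal bundle of any section of $\mathcal{E}$ is generated by $\omega$. The sections $O$ and $Q$ meet in $\mathrm{Spec}\,\Z/d\Z$, so $O^*\mathcal{O}_{\mathcal E}((Q))=d^{-1}\Z$ and $Q^*\mathcal{O}_{\mathcal E}(-(O))=d\Z$. Therefore
$$e_O=d^{-1}\otimes\omega\qquad\text{and}\qquad e_Q=\omega^{-1}\otimes d$$
generate the $\Z$-modules $O^*\mathcal{L}$ and $Q^*\mathcal{L}$, respectively. Let $\mathcal{G}\to\mathcal{E}$ be the $\mathbb{G}_m$-torsor of generators of $\mathcal{L}$.

\begin{lem}
The scheme $\mathcal{G}$ is a smooth commutative group scheme over $\Z$ with connected fibres and identity $e_O$, and it sits in an exact sequence
$$0\longrightarrow\mathbb{G}_m\xrightarrow{\ \iota\ }\mathcal{G}\longrightarrow\mathcal{E}\longrightarrow0,\qquad\iota(t)=t\,e_O .$$
\end{lem}
\begin{proof}
Let $\mathrm{add}$ be the group law of $\mathcal{E}$. Since $\mathcal{L}$ has degree zero, the line bundle $\mathrm{add}^*\mathcal{L}\otimes\mathrm{pr}_1^*\mathcal{L}^{-1}\otimes\mathrm{pr}_2^*\mathcal{L}^{-1}$ is trivial on the generic fibre of $\mathcal{E}\times\mathcal{E}$. This scheme is regular and its closed fibres are principal prime divisors, so the bundle is trivial. Choose the trivialization that restricts to $e_O^{-1}$ at $(O,O)$. It defines a composition law on $\mathcal{G}$, which on the generic fibre is the usual Weil--Barsotti group law. The axioms extend over $\Z$ because $\mathcal{G}$ is flat and separated.
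\end{proof}

We write $\widetilde Q\in\mathcal{G}(\Z)$ for the point $e_Q$; it lifts $Q$. Let $\widetilde T$ be the $p$-adic Tate module of $\mathcal{G}_\Q$. It is unramified outside $\Sigma$, and there is an exact sequence
\begin{equation}\label{eq:tate}
0\longrightarrow\Z_p(1)\xrightarrow{\ \iota\ }\widetilde T\longrightarrow T\longrightarrow0 .
\end{equation}

\subsection{Local conditions away from $p$}
\begin{lem}\label{lem:away}
Let $\ell\ne p$ be a prime.
\begin{enumerate}
\item The classes $\kappa(\widetilde Q)$ and $\kappa(Q)$ are unramified at $\ell$.
\item The map $\iota:\HH^2(\Q_\ell,\Z_p(1))\to\HH^2(\Q_\ell,\widetilde T)$ is injective.
\end{enumerate}
\end{lem}
\begin{proof}
Multiplication by $p$ on $\mathcal{G}_{\Z_\ell}$ is \'etale and surjective. Hence $\mathcal{G}(\Z_\ell^{\mathrm{ur}})$ is $p$-divisible, which gives (1). The kernel in (2) is the image of the finite group $\HH^1(\Q_\ell,T)$ in $\HH^2(\Q_\ell,\Z_p(1))\simeq\Z_p$, so it is zero.
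\end{proof}

\subsection{Local conditions at $p$}
\begin{lem}\label{lem:at-p}
There is a $\mathrm{Gal}(\overline{\Q}_p/\Q_p)$-homomorphism $\sigma:\widetilde T\to\mu_{p^w}$ that sends $\kappa(\widetilde Q)$ to the class of $a$ in $\HH^1(\Q_p,\mu_{p^w})=\Q_p^\times/(\Q_p^\times)^{p^w}$.
\end{lem}
\begin{proof}
Put $z=-x/y$ and $z_Q=z(Q)=-ad/b$. Since $\ord_p(z_Q)=w+1$, the formal logarithm shows that $Q\in p^wE(\Q_p)$. The class of $\mathcal{G}_{\Q_p}$ in $\mathrm{Ext}(E,\mathbb{G}_m)\simeq E(\Q_p)$ is therefore divisible by $p^w$. So the sequence
$$0\to\mu_{p^w}\to\mathcal{G}[p^w]\to E[p^w]\to0$$
splits over $\Q_p$. Let $\sigma$ be the composite of $\widetilde T\to\mathcal{G}[p^w]$ with a retraction onto $\mu_{p^w}$.

We now compute $\widetilde Q$ modulo $p^{w+1}$. Near the origin of the fibre at $p$, the function $z$ is an \'etale coordinate on $\mathcal{E}$, and $g=z/(z-z_Q)$ generates $\mathcal{L}$. Also $\omega=\lambda(z)\,dz$ with $\lambda\in1+z\Z[[z]]$. Hence
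$$O^*g=-z_Q^{-1}\otimes dz=\frac ba\,e_O,\qquad Q^*g=(dz)^{-1}\otimes z_Q=-\lambda(z_Q)\,\frac ab\,e_Q .$$
Modulo $p^{w+1}$ the sections $O$ and $Q$ coincide, we have $\lambda(z_Q)\equiv1$, and the Weierstrass equation gives $b^2\equiv a^3$. It follows that
$$e_Q\equiv-(b/a)^2\,e_O\equiv-a\,e_O\pmod{p^{w+1}} .$$
Thus $\widetilde Q-\iota(-a)$ lies in the kernel of $\mathcal{G}(\Z_p)\to\mathcal{G}(\Z/p^{w+1}\Z)$. Since $p$ is odd, the logarithm of $\mathcal{G}$ shows that this kernel is contained in $p^w\mathcal{G}(\Z_p)$. So $\sigma(\kappa(\widetilde Q))$ is the class of $-a$, and $-1$ is a $p^w$-th power.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cup}}
By Lemma \ref{lem:away}(1), $\kappa(\widetilde Q)$ lies in $\HH^1(G_\Sigma,\widetilde T)$. By the hypothesis and (\ref{eq:tate}), there is $\beta\in\HH^2(G_\Sigma,\Z_p(1))$ with
$$p^m\,\kappa(\widetilde Q)\cup\chi=\iota(\beta).$$
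At a prime $\ell\ne p$, both $\kappa(\widetilde Q)$ and $\chi$ are unramified, so their local cup product vanishes. Lemma \ref{lem:away}(2) gives $\mathrm{inv}_\ell(\beta)=0$. The reciprocity law then gives $\mathrm{inv}_p(\beta)=0$, and so $p^m\,\kappa(\widetilde Q)\cup\chi$ vanishes in $\HH^2(\Q_p,\widetilde T)$.

Applying $\sigma$ and Lemma \ref{lem:at-p}, we obtain $p^m\,(a\cup\chi)=0$ in $\HH^2(\Q_p,\mu_{p^w})\simeq\Z/p^w\Z$. By local class field theory, the invariant of $a\cup\chi$ is a unit multiple of $p^{-1}\log_p(a)$, which has valuation $h$. Hence $m+h\ge w$. \qed

\section{Proof of the criterion}\label{sec:criterion}
We prove Theorem \ref{thm:II}, keeping the notation of \S\ref{sec:cup}. Put $\eta=\delta(\kappa(Q))$.

By Lemma \ref{lem:away}(1) and Lemma \ref{lem:local-norms}, $\eta$ lies in $Y^\Gamma$, which is finite by Lemma \ref{lem:finite}. By (\ref{eq:bockstein}) and Proposition \ref{prop:cup}, the order of $\pi(\eta)$ is at least $p^{w-h}$. So some multiple of $\eta$ has order exactly $p^{w-h}$. This proves (1).

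Now assume the hypotheses of (2). Since $\Sha(E/\Q)[p]=0$, we have
$$\Sel_0(\Q,E[p^\infty])=\ker\big(E(\Q)\otimes\Q_p/\Z_p\to E(\Q_p)\otimes\Q_p/\Z_p\big).$$
The $p$-adic completions of $E(\Q)$ and $E(\Q_p)$ are both isomorphic to $\Z_p$, and $Q$ is $p^w$ times a generator of the second one. So this kernel is cyclic of order at most $p^w$. By Lemma \ref{lem:control}, the same holds for $Y_\Gamma$.

The restriction of $\pi$ to $Y$ factors through $Y_\Gamma$, and $\pi(\eta)$ has order at least $p^w$. Hence $Y_\Gamma$ has order $p^w$ and is generated by the image of $\eta$. Nakayama's lemma gives $Y=\Lambda\eta$. As $X\eta=0$, we conclude that $Y=Y_\Gamma\simeq\Z/p^w\Z$. \qed

\section{Construction of the curves}\label{sec:family}
Let $p$, $w$ and $\alpha$ be as in Theorem \ref{thm:I}.

\subsection{The family}
By Deuring's theorem, there is an elliptic curve over $\F_p$ with $p+1-\alpha$ points. This number is even, so the curve has an equation
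\begin{equation}\label{eq:special-fibre}
y^2=x(x^2+2kx+t),\qquad p\nmid t(t-k^2).
\end{equation}
We lift $t$ to an integer and $k$ to a positive even integer. Put
$$q=p^{w+1},\qquad c=1+q^2k .$$
Both numbers are odd. For integers $u$ and $v$, put
\begin{equation}\label{eq:forms}
r=u-k^2v,\qquad s=q^4u-(c+1)^2v .
\end{equation}
We call the pair $(u,v)$ \textbf{admissible} if
\begin{enumerate}
\item[(A1)] $u,v,r,s$ are primes, $v>cq$ and $u\ge2(k+2)^2v$,
\item[(A2)] $u\equiv3\pmod4$, $v\equiv5\pmod8$ and $\leg uv=-1$, and
\item[(A3)] $u\equiv tv\pmod p$ and $v^{3(p-1)}\not\equiv16^{p-1}\pmod{p^2}$.
\end{enumerate}
By Lemma \ref{lem:primes}, there are admissible pairs with $v$ arbitrarily large. Fix an admissible pair. Since $c+1\le q^2(k+2)$, condition (A1) gives $s>u>r>v$. We define
$$E:\ y^2=f(x)=x(x^2+Ax+B),\qquad A=v\big(k(c+1)v-q^2u\big),\qquad B=uv^3 .$$
Then $A<0<B$. Expanding, we find
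$$A^2-4B=v^2rs,\qquad\Delta=16\,u^2v^8rs,\qquad c_4=16(A^2-3B),$$
and we find that $E$ contains the point
$$P=\Big(\frac{v^2}{q^2},\ \frac{c\,v^3}{q^3}\Big).$$
This point has infinite order, because it is a nonzero point of the formal group at $p$.

\begin{lem}\label{lem:reduction}
The equation is minimal, $E$ has good reduction at $p$ with $a_p(E)=\alpha$, and $\ord_r(j(E))=-1$. Every Tamagawa number of $E$ is at most $4$. If $\alpha=0$, then $\overline\rho$ is surjective.
\end{lem}
\begin{proof}
All exponents in $\Delta$ are less than $12$. Modulo $p$ we have $A\equiv2kv^2$ and $B\equiv tv^4$, so the reduction is isomorphic to (\ref{eq:special-fibre}). The formulas for $\Delta$ and $c_4$ show that the reduction is additive at $2$ and $v$, and of types $\mathrm{I}_2$, $\mathrm{I}_1$, $\mathrm{I}_1$ at $u$, $r$, $s$. This gives the claims on $j(E)$ and on the Tamagawa numbers.

If $\alpha=0$, then $\overline\rho$ is irreducible. Inertia at $r$ contributes an element of order $p$ to its image. By \cite[Proposition 15]{Ser}, the image contains $\mathrm{SL}_2(\F_p)$, and the determinant is surjective.
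\end{proof}

\subsection{The rank}
\begin{prop}\label{prop:rank}
The $2^\infty$-Selmer group of $E$ over $\Q$ has corank one, and $E(\Q)$ has rank one.
\end{prop}
\begin{proof}
We use descent by $2$-isogeny \cite[Proposition X.4.9]{Sil}. Let $S\subset\Q^\times/(\Q^\times)^2$ be the group of classes of the squarefree divisors $n$ of $B$ for which
\begin{equation}\label{eq:quartic}
W^2=nU^4+AU^2V^2+(B/n)V^4
\end{equation}
has a solution with $(U,V)\ne(0,0)$ in every completion of $\Q$. Define $S'$ in the same way, with $(A,B)$ replaced by $(-2A,A^2-4B)$. These are the Selmer groups of the two isogenies. As $E(\Q)[2]$ has order $2$, the $2$-Selmer group of $E$ has dimension at most $\dim S+\dim S'-1$. So the corank in question is at most $\dim S+\dim S'-2$.

Equation (\ref{eq:quartic}) can be rewritten as $4nW^2=(2nU^2+AV^2)^2-(A^2-4B)V^4$. In terms of Hilbert symbols, this gives $(n,rs)_\ell=1$ for all $n\in S$ and all primes $\ell$. In the same way, $(n,uv)_\ell=1$ for all $n\in S'$.

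Since $A<0<B$, solubility over $\mathbb{R}$ forces $n>0$, so $S\subseteq\langle u,v\rangle$. By (A2),
$$(v,rs)_r=\leg vr=\leg rv=\leg uv=-1 .$$
Hence $v\notin S$ and $\dim S\le1$.

The group $S'$ lies in $\langle-1,v,r,s\rangle$ and is killed by the two characters $(\,\cdot\,,uv)_u$ and $(\,\cdot\,,uv)_v$. These characters are independent, because
$$(-1,uv)_u=-1,\qquad(-1,uv)_v=1,\qquad(r,uv)_v=\leg rv=-1 .$$
Hence $\dim S'\le2$, and the corank is at most one. The point $P$ gives the opposite inequality.
\end{proof}

\begin{thm}[\cite{OAI}]\label{thm:converse}
Suppose that an elliptic curve over $\Q$ has $\ell^\infty$-Selmer corank $0$ or $1$ for some prime $\ell$, possibly $\ell=2$. Then its analytic and Mordell--Weil ranks equal this corank, and its Tate--Shafarevich group is finite.
\end{thm}

\subsection{The point}
\begin{prop}\label{prop:point}
Put $Q=6P$ and $\nu=\ord_p(3)$. Then $Q\in E_0(\Q)$, $w(Q)=w+\nu$ and $h(Q)=\nu$.
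\end{prop}
\begin{proof}
Put $R=2P$. The duplication formula gives
$$x(R)=\frac{(x(P)^2-B)^2}{4y(P)^2}=\frac{e^2}{D^2},\qquad e=\frac{v-q^4u}{2},\qquad D=cq .$$
By (A2), $e$ is an odd integer. It is prime to $q$. A prime dividing both $e$ and $c$ would divide $q^4r=q^4u-(c-1)^2v$, which is impossible since $c$ is prime to $q$ and $r>c$. So $\gcd(e,D)=1$.

Modulo $u$ and modulo $v$ the singular point is $(0,0)$, and $e$ is prime to $uv$. At $r$ and $s$ the type is $\mathrm{I}_1$, so every rational point has nonsingular reduction there. Hence $R$, and with it $Q=3R$, has nonsingular reduction at all odd primes.

The triplication formula reads $x(3R)=x\,\varphi(x)^2/\psi(x)^2$ at $x=x(R)$, where
$$\psi=3x^4+4Ax^3+6Bx^2-B^2,\qquad\varphi=x^4-6Bx^2-4ABx-3B^2 .$$
These polynomials satisfy the identities
\begin{equation}\label{eq:identities}
\psi=2ff''-f'^2,\qquad x\varphi^2=x\psi^2-8ff'\psi+64f^3 .
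\end{equation}
Consider the integers $\Psi=D^8\psi(x(R))$ and $\Psi'=D^8\varphi(x(R))$. Then
\begin{equation}\label{eq:xQ}
x(Q)=\Big(\frac{e\Psi'}{D\Psi}\Big)^2,\qquad\Psi\equiv3e^8,\quad\Psi'\equiv e^8\pmod{D^2}.
\end{equation}

We claim that $\gcd(e\Psi',D\Psi)=8$. A prime dividing $D$ does not divide $e\Psi'$. Suppose that an odd prime $\ell\nmid D$ divides both $e\Psi'$ and $\Psi$. By (\ref{eq:identities}), $f$ and $f'$ both vanish at $x(R)$ modulo $\ell$, so $R$ has singular reduction at $\ell$. This is a contradiction. In $\Z_2$ we have $x(R)\equiv1\pmod8$, $A\equiv1\pmod4$ and $B\equiv3\pmod4$. Therefore
$$\psi(x(R))\equiv16-(B-3)^2\equiv0,\qquad\varphi(x(R))\equiv-8-3(B+1)^2\equiv8\pmod{16}.$$
This proves the claim. It also shows that $Q$ reduces to $O$ modulo $2$, so $Q\in E_0(\Q)$.

It follows that $a=(e\Psi'/8)^2$ and $d=D|\Psi|/8$. By (\ref{eq:xQ}), $\ord_p(d)=w+1+\nu$. Since $e\equiv v/2\pmod{q^2}$, we also have
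$$a\equiv e^{18}/2^6\equiv(v^3/16)^6\pmod{q^2}.$$
As $p^4\mid q^2$, condition (A3) gives $\ord_p(a^{p-1}-1)=1+\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:I} and Corollary \ref{cor:I}}
By Proposition \ref{prop:rank} and Theorem \ref{thm:converse}, $E(\Q)$ has rank one and $\Sha(E/\Q)$ is finite. By Proposition \ref{prop:point}, the point $Q$ satisfies $w(Q)-h(Q)=w$. Theorem \ref{thm:II}(1) gives an element of $Y^\Gamma$ of order $p^w$, which generates the required submodule. The other properties are in Lemma \ref{lem:reduction}. The prime $r$ occurs in the denominator of $j(E)$, so $E$ has no CM. Since $r$ can be arbitrarily large, we obtain infinitely many $j$-invariants. This proves Theorem \ref{thm:I}.

Let $F$ be the maximal finite submodule of $Y$. The module $Y/F$ has projective dimension at most one, so it is presented by a square matrix whose determinant generates $\mathrm{char}_\Lambda(Y)$. Hence $\Fitt_\Lambda(Y)=\Fitt_\Lambda(F)\cdot\mathrm{char}_\Lambda(Y)$; see \cite[Lemmas A.4 and A.7]{KK}. Since $\Fitt_\Lambda(F)\subseteq\mathrm{Ann}_\Lambda(F)\subseteq(p^w,X)$, we obtain Corollary \ref{cor:I}(1).

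Let $Y_K$ be the dual fine Selmer group over $K\Q_\infty$. Corestriction and restriction induce $\mathrm{Gal}(K\Q_\infty/K)$-equivariant maps $Y\to Y_K\to Y$ whose composite is multiplication by $[K\Q_\infty:\Q_\infty]$. So the image of $F$ in $Y_K$ is a finite submodule of exponent at least $p^w/[K:\Q]$. Letting $w$ grow, we obtain Corollary \ref{cor:I}(2). \qed

\appendix
\section{A lemma on prime values of linear forms}\label{sec:primes}
We use the following special case of the theorem of Green, Tao and Ziegler.

\begin{thm}[\cite{GT1,GT2,GTZ}]\label{thm:GTZ}
Let $L_1,\dots,L_m$ be pairwise non-proportional linear forms in two variables with integer coefficients. Suppose that they are positive on a closed rectangle $\Omega\subset\mathbb{R}^2$ with nonempty interior. Let $\mathcal{C}\subseteq\Z^2$ be a residue class modulo $M$. Assume that, for every prime $\ell$, there is a point of $\mathcal{C}$ at which $\ell\nmid L_1\cdots L_m$. Then, for all large $N$, there is a point of $\mathcal{C}\cap N\Omega$ at which every $L_i$ is prime.
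\end{thm}

The condition $\leg uv=-1$ in (A2) is not a congruence condition. We obtain it by producing two pairs at once, with opposite symbols.

\begin{lem}\label{lem:primes}
There are admissible pairs $(u,v)$ with $v$ arbitrarily large.
\end{lem}
\begin{proof}
Put $M=\mathrm{lcm}(840,p^2)$. We choose a class $\mathcal{C}$ of $(u_0,v_0)$ modulo $M$ on which $uvrs$ is prime to $M$, as follows.
\begin{itemize}
\item Modulo $8$, take $(3,5)$. Then $r$ and $s$ are odd, because $k$ and $c+1$ are even.
\item Modulo $p^2$, take $v_0\in\{1,1+p\}$ with $v_0^{3(p-1)}\not\equiv16^{p-1}$, and take $u_0=tv_0$. Such a $v_0$ exists: for $p\ge5$ the two values of $v_0^{3(p-1)}$ differ, and for $p=3$ we have $16^2\not\equiv1\pmod9$. Modulo $p$ we have $r\equiv(t-k^2)v_0$ and $s\equiv-4v_0$, and both are units.
\item Modulo $3$, if $p\ne3$, take $(2,1)$. Then $r$ and $s$ are units, because $2$ is not a square.
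\item Modulo $\ell\in\{5,7\}$ with $\ell\neq p$, take $v_0=1$ and let $u_0$ avoid the at most three roots of $urs$.
\end{itemize}
Choose an integer $l>(k+2)^2$ with $lv_0\equiv-u_0\pmod M$, and put $u'=2u+lv$. If $(u,v)\in\mathcal{C}$, then $(u',v)\in\mathcal{C}$. Let $r'$ and $s'$ be the forms (\ref{eq:forms}) evaluated at $(u',v)$.

We apply Theorem \ref{thm:GTZ} to the seven forms $v,u,r,s,u',r',s'$. The forms $u,r,s$ vanish at three distinct values of $u/v$ in $[0,(k+2)^2]$, and the forms $u',r',s'$ vanish at three distinct negative values. So the seven forms are pairwise non-proportional. Their product is prime to $M$ on $\mathcal{C}$. A prime $\ell\nmid M$ is at least $11$, and for $v\equiv1\pmod\ell$ the product vanishes for at most six classes of $u$ modulo $\ell$. Finally, all the forms are positive on
$$\Omega=\{(u,v):\ 4(k+2)^2\le u\le5(k+2)^2,\ 1\le v\le2\}.$$

For large $N$ we obtain $(u,v)\in\mathcal{C}\cap N\Omega$ at which all seven forms are prime. Both $(u,v)$ and $(u',v)$ satisfy (A1), (A3) and the congruences in (A2). Since $v\equiv5\pmod8$, we have $\leg{u'}{v}=\leg2v\leg uv=-\leg uv$. So one of the two pairs is admissible.
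\end{proof}

\end{document}
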